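# Exact singularities of the phonon satellites of the Fröhlich polaron

Claude

*Autonomous unpublished manuscript*

**Abstract.** The spectral density of the Fröhlich polaron is determined near the one-phonon satellite of the polaron level, at arbitrary coupling $\alpha$. At zero momentum it diverges at the edge of the continuum as $\alpha Z\sqrt{m_*}/(\pi\sqrt{\omega-E_0-1})$, where $E_0$, $Z$ and $m_*$ are the exact energy, $Z$-factor and effective mass. The only alternative is a $\delta$-peak at the edge, which can occur only for a discrete set of couplings. Hence the square-root onset obtained by analytic continuation of diagrammatic Monte Carlo data holds at no coupling. At finite momentum the singularity is logarithmic, with a coefficient fixed by the $Z$-factor and the group velocity. At weak coupling, first-order perturbation theory is shown to be uniformly accurate up to the edge. All results are proved for the model without cutoffs.

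## I. Introduction

The Fröhlich model [1] describes an electron coupled to the longitudinal optical phonons of a polar crystal. We set $\hbar$, the electron mass and the phonon frequency equal to one. At total momentum $k\in\mathbb R^3$ the Hamiltonian acts on the phonon Fock space $\mathcal F$ as

$$H(k)=\tfrac12(k-P)^2+N+\int v(q)\,(b_q+b_q^\dagger)\,d^3q,\qquad v(q)=\frac{c}{|q|},\quad c^2=\frac{\alpha}{2\sqrt2\,\pi^2}.\tag{1.1}$$

Here $P$ and $N$ are the momentum and the number of the phonons.

Much is known about the discrete spectrum. Mishchenko, Prokof'ev, Sakamoto and Svistunov [2] computed the energy, mass and $Z$-factor of the polaron by diagrammatic Monte Carlo. The qualitative shape of the band has since been established rigorously [3–5]. Excited bound states are absent at weak coupling [6,7] and present at strong coupling [8].

For the continuum, the available descriptions disagree already at its lower edge. First-order perturbation theory gives a spectral density that diverges there as an inverse square root. The cumulant approximation [9,10] keeps the divergence, while the Dyson equation with the first-order self-energy removes it. Neither approximation is controlled. The non-perturbative benchmark is the numerical continuation of Ref. [2], where the density *vanishes* as a square root and the divergence is attributed to a breakdown of perturbation theory. This conclusion is repeated in the review [11]. Threshold phenomena in the polaron problem more generally are reviewed in Ref. [12].

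Rigorous work has not decided the question. The Friedrichs-model analysis of Ref. [13] requires weak and smooth coupling. The Mourre theory of Refs. [14,15] allows any coupling strength, with an ultraviolet cutoff. Its resolvent bounds omit the thresholds and the energies affected by the $1/|q|$ singularity, which are the energies of interest here.

In this paper we find the singularities exactly. Let $E(k)$ be the polaron energy, $E_0=E(0)$, and $g_k(\omega)$ the spectral density. For all $\alpha>0$ outside a discrete set,

$$g_0(E_0+1+x)=\frac{\alpha Z\sqrt{m_*}}{\pi\sqrt x}\,\bigl[1+O(x)\bigr],\qquad x\downarrow0.\tag{1.2}$$

At the remaining couplings, either the same leading term appears or there is a $\delta$-peak at $x=0$. For every $\alpha$, and every $k\neq0$ in the band outside a discrete set of values of $|k|$, either there is a $\delta$-peak at $E(k)+1$ or

$$g_k(E(k)+1+x)=\frac{\alpha Z(k)}{\sqrt2\,\pi\,|\nabla E(k)|}\,\ln\frac1{|x|}+O(1),\qquad x\to0.\tag{1.3}$$

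Analogous laws hold for the satellites of regular excited levels.

The physical reason is that a phonon with $q=0$ couples only to the total charge. Its mode is therefore a displaced oscillator at any $\alpha$, a fact familiar from the Ward identity and from Ref. [16]. The main task is to show that rescattering of the emitted phonon does not change the singularity. We use states made of a polaron and one added phonon, as in Refs. [5,14,15], but create the phonon with the *displaced* operator. This removes the infrared singularity from all rescattering kernels. The resulting equations are controlled by a contradiction argument in the manner of Agmon [17], with a Fock-space compactness criterion taken from Refs. [18,19]. An exact cancellation at the same threshold was found at weak coupling by Seiringer [6].

Section II introduces the Green function and the emission channels. Section III develops the decomposition of the resolvent and proves the basic estimate. The results are stated and proved in Section IV, and compared with earlier work in Section V. Two appendices contain the technical proofs.

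## II. Green function and emission channels

### A. Green function

With $\Omega$ the phonon vacuum, the Green function and the spectral density are related by

$$G(k,\tau)=\langle\Omega,e^{-\tau H(k)}\Omega\rangle=\int g_k(\omega)\,e^{-\omega\tau}\,d\omega .$$

Thus $g_k$ is the spectral measure of $H(k)$ in the state $\Omega$. Formulas for its density hold for almost every $\omega$. Scalar products are antilinear in the first argument.

Put $T_p=[1+(p-P)^2+N]^{1/2}$. We use the following known facts, valid for all $\alpha>0$.

1. The interaction is infinitesimally form bounded by $T_p^2$, uniformly in $p$. It is the limit of its ultraviolet cutoffs in the corresponding form norm [3,20]. Hence $H(p)+C$ is comparable to $T_p^2$ for large $C$, and $H(p)$ is analytic in $p$ and $\sqrt\alpha$.
2. The essential spectrum of $H(p)$ is $[E_0+1,\infty)$, and $E(p)\to E_0+1$ as $|p|\to\infty$ [3,5,21].
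3. In the band, where $E(p)<E_0+1$, the ground state is simple and not orthogonal to $\Omega$ [22]. There $E$ is a strictly increasing and strictly concave function of $|p|^2$, and $1<m_*<\infty$ [4].

We also need the pull-through formula. If $(H(p)-z)u=f$ with $f\in D(N^{1/2})$, then for almost every $q$

$$(H(p-q)+1-z)\,b_qu=b_qf-v(q)\,u.\tag{2.1}$$

Large phonon momenta are controlled by

$$\int_{|q|>L}v(q)^2\,\|T_{p-q}^{-1}w\|^2\,d^3q\le\frac{C\alpha}{1+L}\,\|w\|^2,\qquad L\ge0.\tag{2.2}$$

Both statements are derived in Appendix A.

### B. Regular levels

A *level* is a simple eigenvalue $\varepsilon<E_0+1$ of $H(k)$. It contributes $Z\,\delta(\omega-\varepsilon)$ to $g_k$, where $Z$ is the squared overlap of its unit eigenvector with $\Omega$.

The eigenvalues of $H(p)$ below $E_0+1$ lie on real-analytic curves in $r=|p|$ [23]. Let $\varepsilon_0(r)$ be the curve through the level. We call the level *regular* if every curve that takes the value $\varepsilon$ does so at $r>0$ and with nonzero slope. When $k=0$, the point $r=0$ of $\varepsilon_0$ is exempt, and we require $1/m=\varepsilon_0''(0)\ne0$ instead.

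By fact 3, the ground state at $k=0$ is regular for every $\alpha$, with $m=m_*$. Now take any energy less than $E_0+1$. By fact 2, the curves below it form finitely many analytic arcs over a compact range of $r$. They have finitely many critical values and finitely many values at $r=0$. Since $E$ is strictly increasing, the values of $|k|$ at which the ground state is not regular have no accumulation point inside the band.

### C. Channels

Fix a regular level and write

$$H=H(k),\qquad \omega_*=\varepsilon+1,\qquad \zeta=z-\omega_* .$$

There are finitely many crossings $\varepsilon_j(r_j)=\varepsilon$, which we call *channels*. They are labelled by $j=0,\dots,n$, with $r_0=|k|$. For small $\eta>0$ put

$$B_j=\{q:\ \bigl||k-q|-r_j\bigr|\le\eta\},\qquad e_j(q)=\varepsilon_j(|k-q|)+1 .$$

Each $B_j$ is a spherical shell, except that $B_0$ is a ball when $k=0$. Because the level is simple, only $B_0$ contains $q=0$.

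Let $\Pi_j(q)$ be the finite-rank eigenprojection of $H(k-q)$ belonging to the $j$th curve. Functions with index $j$ are extended by zero outside $B_j$, and $\Pi=\sum_j\Pi_j$. Let $\mathcal D$ be the space with norm $\|(N+1)u\|+\|(N+1)^{1/2}|P|u\|$. Appendix A shows that $\Pi_j$ is smooth on $B_j$ as an operator from $\mathcal F$ to $\mathcal D$.

By continuity and fact 2, there are $0<\gamma<\gamma'<1$ such that two sets stay at distance at least $\gamma'$ from $\omega_*$. The first consists of the values of $e_j$ on $\partial B_j$. The second is the spectrum of $H(k-q)+1$ on the range of $1-\Pi(q)$, for all $q$. Thus for $|\zeta|\le\gamma$ the reduced resolvent satisfies

$$R^\perp(q,z)=(H(k-q)+1-z)^{-1}(1-\Pi(q)),\qquad\|T_{k-q}R^\perp T_{k-q}\|\le C.\tag{2.3}$$

It is piecewise continuous in $q$, and continuous in $z$ uniformly in $q$. From now on $\operatorname{Im}z>0$ and $|\zeta|\le\gamma$, and constants do not depend on $z$.

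When $k=0$, we apply the resolvent of $H$ only to rotation-invariant vectors. For such a vector $u$,

$$\Pi_0(q)u=\psi(q)\,\langle\psi(q),u\rangle,\tag{2.4}$$

where $\psi(q)$ is an analytic, rotation-covariant unit eigenvector. The scalar factor is an analytic function of $|q|^2$. For a ground-state level, at any $k$, we fix the phase by $\langle\Omega,\psi(q)\rangle>0$.

## III. Decomposition of the resolvent

### A. Displaced phonons

Put $A_q=b_q+v(q)$. Since $H(p)\ge E_0>\varepsilon_j-1$, the operator

$$Y_j(q,q')=\bigl(H(k-q-q')+2-e_j(q)\bigr)^{-1}$$

is bounded and smooth in both variables. Applying (2.1) to eigenvectors gives $b_{q'}\Pi_j(q)=-v(q')Y_j(q,q')\Pi_j(q)$. Taking adjoints,

$$\Pi_j(q)A_{q'}^\dagger=v(q')K_j(q,q'),\qquad K_j=\Pi_j(1-Y_j),\qquad K_j(q,0)=0.\tag{3.1}$$

The last equality is the cancellation on which the paper rests.

For $y=\sum_jy_j$ with $y_j\in L^2(B_j;\mathcal D)$ and $y_j=\Pi_jy_j$, define $Jy=\int A_q^\dagger\,y(q)\,d^3q$. Then (Appendix A)

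$$HJy=J\Bigl(\sum_je_jy_j\Bigr)+\int v(q)\,D_q\,y(q)\,d^3q,\qquad b_qJy=y(q)+J(b_qy).\tag{3.2}$$

Here $D_q=H(k)-H(k-q)=q\cdot(k-P)-q^2/2$, which also vanishes at $q=0$.

All integrals over intermediate states have the form

$$I_j[K]=\int_{B_j}\frac{v(q)^2K(q)}{e_j(q)-z}\,d^3q .$$

The singular one is $\Lambda(z)=I_0[1]$. Its density $\varrho(\omega)=\int_{B_0}v^2\,\delta(e_0-\omega)\,d^3q$ is elementary. If $p$ solves $\varepsilon_0(p)+1=\omega$, then

$$\varrho=\frac{\sqrt2\,\alpha}{\pi|\varepsilon_0'(p)|}\quad(k=0),\qquad\varrho=\frac{\alpha\,p}{\sqrt2\,\pi|k|\,|\varepsilon_0'(p)|}\ln\Bigl|\frac{p+|k|}{p-|k|}\Bigr|\quad(k\ne0).\tag{3.3}$$

**Lemma 1.** *One has $|\Lambda(z)|\le C|\zeta|^{-1/2}$. Let $K$ be a $C^3$ function on $B_j$ with values in a Hilbert space, with $K(0)=0$ if $j=0$. Then:*

*(a) $\|I_j[K]\|\le C\alpha\|K\|_{C^3}$, and $I_j[K]$ has a limit as $z\to\omega_*$.*

*(b) If $K/(e_j-\omega_*)$ is bounded, the limit is the ordinary integral at $z=\omega_*$.*

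*(c) For real scalar $K$, the limit of $\operatorname{Im}I_j[K]$ is $\pi\int v^2K\,\delta(e_j-\omega_*)\,d^3q$ on a shell, and zero on the ball.*

Call a family in $L^2(\mathbb R^3;\mathcal F)$ *equicontinuous* if it is bounded, has uniformly small tails, and is uniformly continuous under translations in $L^2$. Sums of such families are equicontinuous.

**Lemma 2.** *A bounded set of vectors $w$ is precompact in $\mathcal F$ if the functions $q\mapsto b_qw$ are equicontinuous. The following families are equicontinuous:*

*(a) a convergent sequence;*

*(b) the functions $vR^\perp(\cdot,z)w$ with $\|w\|\le1$ and $|\zeta|\le\gamma$;*

*(c) the functions $v\,m_j$ with $m_j$ bounded in $C^1(B_j;\mathcal F)$.*

Both lemmas are proved in Appendix B.

### B. Amplitudes and remainder

Let $\mathcal K=\ker(H-\omega_*)$, restricted to rotation-invariant vectors if $k=0$. For $\chi\in\mathcal K$, Eq. (2.1) gives

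$$b_q\chi=-vR^\perp(q,\omega_*)\chi+v\sum_j\chi_j(q),\qquad\chi_j=-\frac{\Pi_j\chi}{e_j-\omega_*}.\tag{3.4}$$

On a shell, square integrability of $b_q\chi$ forces $\Pi_j\chi$ to vanish where $e_j=\omega_*$. The radial slope of $e_j$ is nonzero there, so $\chi_j$ is smooth. On the ball, $\Pi_0(0)\chi=0$ because $\omega_*\ne\varepsilon$, and smoothness follows from (2.4). In both cases each derivative of $\chi_j$ is bounded by a constant times $\|\chi\|$. By Lemma 2 the unit ball of $\mathcal K$ is compact, so $\dim\mathcal K<\infty$.

We take sources $f$ in the finite-dimensional space $\mathcal V=\mathbb C\Omega+\mathcal K$. For these, $\Pi_jb_qf=vf_j$ with $f_j$ smooth, and $\Omega_j=0$. Given $u=(H-z)^{-1}f$, define

$$a_j=\Pi_ju-f_j,\qquad h(q)=\Pi(q)\,b_qu=-v\sum_j\frac{a_j}{e_j-z},\qquad w=u-Jh.\tag{3.5}$$

The second expression for $h$ follows from (2.1). We call $a_j$ the amplitudes and $w$ the remainder, and measure them by

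$$\|u\|_z=\|w\|+\sum_j\|a_j\|_{C^3(B_j;\mathcal D)} .$$

This is a norm on $(H-z)^{-1}\mathcal V$. That space contains $\mathcal K$, since $\chi\in\mathcal K$ has the source $-\zeta\chi$.

Inserting $u=w+Jh$ into the definition of $a_j$ and using (3.1) gives

$$a_j(q)=\Pi_j(q)w-\sum_lI_l[K_j(q,\cdot)\,a_l]-f_j(q).\tag{3.6}$$

The first identity in (3.2) gives

$$(H-z)w=F:=f+J\Bigl(v\sum_ja_j\Bigr)+\sum_jI_j[Da_j].\tag{3.7}$$

The second identity in (3.2) gives $\Pi_jb_qw=-\Pi_jJ(b_qh)=v\,m_j$. Combining this with (2.1) for $w$,

$$b_qw=R^\perp(q,z)\,(b_qF-vw)+v\sum_jm_j(q),\qquad m_j(q)=-\sum_lI_l[K_j(q,\cdot)\,Y_l(\cdot,q)\,a_l].\tag{3.8}$$

Every integrand in (3.6)–(3.8) vanishes at zero phonon momentum, as do its derivatives in the parameter $q$. So Lemma 1 applies to all of them. In particular, $\Pi_ju$ and $m_j$ are bounded by $C\|u\|_z$ in $C^4(B_j;\mathcal D)$.

### C. Flux balance

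The amplitude at $q=0$ is known exactly, because $\Pi_0(0)$ commutes with $H$. Put $f^\sharp=\Pi_0(0)f+f_0(0)$. Then

$$a_0(0)=-\frac{\Pi_0(0)f}{1+\zeta}-f_0(0)=-f^\sharp+O(|\zeta|\,\|f\|).\tag{3.9}$$

For any $f'\in\mathcal V$ we have $\langle f',Jh\rangle=-\sum_jI_j[\langle\Pi_jf'+f'_j,a_j\rangle]$. Separating the value of the integrand at $q=0$ gives

$$\langle f',u\rangle=-\langle f'^\sharp,a_0(0)\rangle\,\Lambda(z)+O(\|f'\|\,\|u\|_z).\tag{3.10}$$

In the same way,

$$\langle Jh,u\rangle=\|h\|^2+\int v\,\langle h,\Pi u\rangle\,d^3q,\qquad\langle w,Jh\rangle=\sum_j\int v\,\langle m_j+\Pi_jw,h\rangle\,d^3q .$$

Both integrals are $O(|\zeta|^{-1/2}\|u\|_z^2)$ by Lemma 1. Therefore

$$\|u\|^2=\|h\|^2+O(|\zeta|^{-1/2}\|u\|_z^2).\tag{3.11}$$

Now use $\operatorname{Im}z\,\|u\|^2=\operatorname{Im}\langle f,u\rangle$ and $\operatorname{Im}z\,\|h\|^2=\sum_j\operatorname{Im}I_j[\|a_j\|^2]$. By (3.9)–(3.11), the divergent term $\|a_0(0)\|^2\operatorname{Im}\Lambda$ occurs on both sides of the first identity and cancels. What remains is

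$$\sum_j\operatorname{Im}I_j\bigl[\|a_j\|^2-\delta_{j0}\|a_0(0)\|^2\bigr]=O\bigl(\|f\|\,\|u\|_z+|\zeta|^{1/2}\|u\|_z^2\bigr).\tag{3.12}$$

### D. The basic estimate

**Proposition.** *Let $z_\nu\to\omega_*$, and let $f^\nu\to0$ in $\mathcal V$. Suppose that $u^\nu=(H-z_\nu)^{-1}f^\nu$ satisfies $\|u^\nu\|_{z_\nu}=1$. Then there is $\chi\in\mathcal K$ such that $\|u^\nu-\chi\|_{z_\nu}\to0$ along a subsequence.*

*Proof.* We pass to subsequences without comment.

*Compactness.* By (3.6), the amplitudes $a_j^\nu$ are bounded in $C^4(B_j;\mathcal D)$. Since $a_j^\nu=\Pi_ja_j^\nu$, their derivatives at a given $q$ lie in a fixed finite-dimensional space. The Arzelà–Ascoli theorem gives $a_j^\nu\to a_j$ in $C^3(B_j;\mathcal D)$.

By (3.7) and Lemma 1, the vectors $F^\nu$ converge in $D(N^{1/2})$ to

$$F=J\Bigl(v\sum_ja_j\Bigr)+\sum_jI_j[Da_j],$$

where $I_j$ now denotes the limit at $\omega_*$. The three terms of (3.8) are then of the three types listed in Lemma 2. Hence $w^\nu\to w$ in $\mathcal F$. As $H$ is closed, $(H-\omega_*)w=F$.

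*No outgoing flux.* Equation (3.9) gives $a_0(0)=0$. By Lemma 1(c), the limit of (3.12) reads

$$\sum_{\text{shells}}\int v^2\|a_j\|^2\,\delta(e_j-\omega_*)\,d^3q=0 .$$

So on each shell $a_j$ vanishes where $e_j=\omega_*$. On the ball, $a_0$ is $\psi(q)$ times a radial $C^3$ function vanishing at the origin, so $a_0=O(|q|^2)$. In all cases $a_j/(e_j-\omega_*)$ is bounded.

*Identification of the limit.* It follows that $h=-v\sum_ja_j/(e_j-\omega_*)$ is square integrable. By (3.2) and Lemma 1(b), $(H-\omega_*)Jh=-F$. Thus $\chi=w+Jh$ is annihilated by $H-\omega_*$. If $k=0$ it is rotation invariant, so in all cases $\chi\in\mathcal K$.

The limit of (3.6) gives $a_j=\Pi_j\chi$. By (3.4), $\Pi b_q\chi=h$. So at $z=z_\nu$ the vector $\chi$ has remainder $w$ and amplitudes $a_j+\zeta_\nu\chi_j$. These amplitudes converge to $a_j$, which proves the claim. ∎

## IV. Results

### A. Satellite of a level

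**Theorem 1.** *Let $\alpha>0$, and let $\varepsilon$ be a regular level of $H(k)$ with weight $Z$. Let $W\ge0$ be the weight of the $\delta$-peak of $g_k$ at $\omega_*=\varepsilon+1$. There is $\tilde Z\ge0$, equal to $Z$ if $W=0$, such that*

$$\langle\Omega,(H(k)-z)^{-1}\Omega\rangle=\frac{W}{\omega_*-z}+\tilde Z\,\Lambda(z)+O(1)\tag{4.1}$$

*as $z\to\omega_*$ in the upper half-plane. Apart from this peak, $g_k$ is absolutely continuous near $\omega_*$. With $\theta$ the step function, its density is*

$$g_0(\omega_*+x)=\frac{\alpha\tilde Z\sqrt{|m|}}{\pi\sqrt{|x|}}\,\theta(mx)+O(1),\tag{4.2}$$

$$g_k(\omega_*+x)=\frac{\alpha\tilde Z}{\sqrt2\,\pi\,|\varepsilon_0'(|k|)|}\,\ln\frac1{|x|}+O(1)\qquad(k\ne0).\tag{4.3}$$

*Proof.* Let $\Phi$ be the component of $\Omega$ orthogonal to $\mathcal K$, and put $\tilde Z=\|\Phi^\sharp\|^2$. If $W=0$, then $\Phi=\Omega$ and $\tilde Z=\|\Pi_0(0)\Omega\|^2=Z$.

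The vector $(H-z)^{-1}\Phi$ is orthogonal to $\mathcal K$. Choose $\chi_z\in\mathcal K$ so that

$$u=(H-z)^{-1}\Phi-\chi_z$$

has the smallest possible norm $\|u\|_z$. The source of $u$ is $f=\Phi+\zeta\chi_z$. Since $\|\chi_z\|^2=-\langle\chi_z,u\rangle$, Eq. (3.10) and Lemma 1 give

$$\|\zeta\chi_z\|\le C|\zeta|^{1/2}\|u\|_z.\tag{4.4}$$

Suppose that $\|u\|_z\to\infty$ along some sequence $z\to\omega_*$. By (4.4), the sources of the normalized vectors $u/\|u\|_z$ tend to zero. By the choice of $\chi_z$, these vectors are at distance one from $\mathcal K$ in the norm $\|\cdot\|_z$. This contradicts the Proposition. Hence $\|u\|_z\le C$ near $\omega_*$.

Equations (3.9) and (4.4) now give $a_0(0)=-\Phi^\sharp+O(|\zeta|^{1/2})$. By (3.10),

$$\langle\Phi,(H-z)^{-1}\Phi\rangle=\langle\Phi,u\rangle=\tilde Z\Lambda(z)+O(1),$$

which is (4.1). Stieltjes inversion shows that, near $\omega_*$, the measure $g_k-W\delta_{\omega_*}$ differs from $\tilde Z\varrho$ by a bounded density. Expanding (3.3) about $p=|k|$ gives (4.2) and (4.3). ∎

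For the ground state $Z>0$, so (1.3) follows. Moreover, for *every* $\alpha>0$ the weight of $g_0$ in $[E_0+1,E_0+1+x]$ is at least a positive constant times $\sqrt x$ for small $x$. A square-root onset would give a weight of order $x^{3/2}$.

### B. Exceptional couplings

For the ground-state level, call $\alpha$ *exceptional* if $\mathcal K\ne\{0\}$. A peak at $\omega_*$ can occur only for such $\alpha$.

**Theorem 2.** *Fix $k$ and $\alpha_1>0$. Suppose that, for all $\alpha\in[0,\alpha_1]$ and $|p|\le|k|$, the only point of the spectrum of $H(p)$ in $(-\infty,E(k)]$ is $E(p)$. Then only finitely many $\alpha\in[0,\alpha_1]$ are exceptional.*

The hypothesis holds at $k=0$ for every $\alpha_1$. By continuity it also holds for any given $\alpha_1$ if $k$ is small, and for any given $|k|<\sqrt2$ if $\alpha_1$ is small.

*Proof.* By fact 3 the level is regular and has a single channel. One value of $\eta$ serves for the whole interval of couplings. The set $\{e_0=\omega_*\}$ is the sphere $|k-q|=|k|$, reduced to a point if $k=0$, and does not depend on $\alpha$. Let $\hat q$ be its point nearest to $q$.

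On $\mathcal X=D(N^{1/2})$, restricted to rotation-invariant vectors if $k=0$, define

$$(Su)(q)=v\,R^\perp(q,\omega_*)u+v\,1_{B_0}\,\psi(q)\,\frac{\langle\psi(q)-\psi(\hat q),u\rangle}{e_0(q)-\omega_*},\qquad\mathcal Mu=\bigl(b_\cdot u+Su,\ \Pi_0(0)u\bigr).$$

The quotient is smooth, as in (3.4). So $S$ is bounded in the norm of $\mathcal F$, and by Lemma 2 it maps bounded sets to equicontinuous families. Equation (3.4) shows that $\mathcal K\subset\ker\mathcal M$.

Suppose that $u^\nu$ is bounded in $\mathcal X$ and $\mathcal Mu^\nu$ converges. Then the functions $b_\cdot u^\nu$ are equicontinuous, so a subsequence of $u^\nu$ converges in $\mathcal F$. Along it $Su^\nu$ converges, and hence $u^\nu$ converges in $\mathcal X$. Thus $\mathcal M$ has closed range and finite-dimensional kernel, and $\mathcal M^*\mathcal M$ is a self-adjoint Fredholm operator on $\mathcal X$.

This operator is real-analytic in $\sqrt\alpha$ on $[0,\sqrt{\alpha_1}]$. Indeed, by fact 1 and (2.3), the expansion of $R^\perp$ about any value of $\sqrt\alpha$ converges uniformly in $q$, with the weights $T_{k-q}$. Equation (2.2) then makes it converge in $L^2$. The quotient is jointly analytic in $q$ and $\sqrt\alpha$.

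At $\alpha=0$ we have $\|\mathcal Mu\|^2=\|N^{1/2}u\|^2+|\langle\Omega,u\rangle|^2$, so $\mathcal M^*\mathcal M$ is invertible. By the analytic Fredholm theorem it is invertible at all but finitely many points of the interval. ∎

### C. The edge of the continuum

**Theorem 3.** *Let $k=0$.*

*(a) If $\alpha$ is not exceptional, then $g_0$ vanishes on an interval just below $E_0+1$, and (1.2) holds.*

*(b) Fix $x_0<1$. As $\alpha\to0$, uniformly in $0<x\le x_0$,*

$$g_0(E_0+1+x)=\frac{\alpha}{\pi(1+x)^2\sqrt x}\,\bigl[1+O(\alpha)\bigr].\tag{4.5}$$

*Proof.* There is one channel. Let $u=(H-z)^{-1}\Omega$, and write $a_0(q)=\psi(q)\varphi(q)$ with $\varphi$ radial. By (3.9), $\varphi(0)=-\sqrt Z/(1+\zeta)$. Wherever $\|u\|_z$ stays bounded, (3.11) gives for $\omega\neq\omega_*$

$$\pi g_0(\omega)=\lim_{z\to\omega+i0}\int_{B_0}v^2\,|\varphi|^2\,\operatorname{Im}\frac1{e_0-z}\,d^3q.\tag{4.6}$$

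(a) Since $\mathcal K=\{0\}$, the proof of Theorem 1 gives $\|u\|_z\le C$. Hence $|\varphi|^2=Z+O(|\zeta|+|q|^2)$. The kernel in (4.6) is positive, so $g_0=[Z+O(x)]\varrho$. By (3.3), $\varrho$ vanishes for $x<0$ and equals $\alpha\sqrt{m_*}\,[1+O(x)]/(\pi\sqrt x)$ for $x>0$.

(b) Take $\gamma=x_0<\eta^2/2<1$. The spectral conditions of Section II C hold at $\alpha=0$. By fact 1 they persist for small $\alpha$, with uniform constants, and $\psi(q)=\Omega+O(\sqrt\alpha)$.

Write $M=\|u\|_z$. Each factor $v$ carries $\sqrt\alpha$. So (3.6)–(3.8), together with (2.2) and Lemma 1, give

$$\|a_0\|_{C^3}\le C\|w\|+C\alpha M,\qquad\|N^{1/2}w\|\le C\sqrt\alpha\,M,\qquad|\langle\psi(0),w\rangle|\le C+C\alpha M .$$

The last bound is (3.6) at $q=0$ combined with (3.9). The last two bounds imply $\|w\|\le C+C\sqrt\alpha M$. Therefore $M\le C+C\sqrt\alpha M$, and $M\le C$ for small $\alpha$, on the whole half-disc $|\zeta|\le x_0$.

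The components of $w$ and $\psi(q)$ orthogonal to $\Omega$ are now both $O(\sqrt\alpha)$. Also $\langle\Omega,\psi(q)\rangle=1+O(\alpha)$. By (3.6), $\varphi(q)=\langle\Omega,w\rangle+O(\alpha)$ uniformly in $q$. Hence

$$\varphi(q)=\varphi(0)+O(\alpha)=-(1+\zeta)^{-1}+O(\alpha),$$

and (4.6) gives $g_0=[(1+x)^{-2}+O(\alpha)]\varrho$.

Finally, $E(p)$ is analytic and even in $p$. It is also even in $\sqrt\alpha$, since conjugation by $(-1)^N$ reverses the sign of $v$. So $E(p)-E_0=\tfrac12p^2[1+O(\alpha)]$ and $E'(p)=p[1+O(\alpha)]$. Inserting these in (3.3) proves (4.5). ∎

## V. Spectral analysis

The prefactor in (4.5) is the first-order result given in Ref. [2], with energy measured from $E_0$. So perturbation theory does not fail at the edge: its relative error is uniformly small there. The first-order divergence survives at every non-exceptional coupling, and all higher orders combine into the factor $Z\sqrt{m_*}$. The second-order cumulant [9,10] has the right exponent, but replaces this factor by $e^{-\alpha/2}$.

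A square-root onset does occur, in the self-energy. At a non-exceptional coupling, define $\Sigma$ by $\langle\Omega,(z-H(0))^{-1}\Omega\rangle=1/(z-\Sigma)$. Appendix B gives $\Lambda=\alpha\sqrt{m_*}/\sqrt{-\zeta}+O(1)$. So (4.1) yields

$$-\operatorname{Im}\Sigma(E_0+1+x+i0)=\frac{\sqrt x}{\alpha Z\sqrt{m_*}}+O(x).$$

In the Dyson equation with the first-order self-energy, $\Sigma$ diverges and $g_0$ vanishes. In the exact theory the roles are reversed.

The result can be tested without analytic continuation. At a non-exceptional coupling, Theorem 3(a) shows that $g_0$ has finitely many peaks $Z_\nu\delta(\omega-E_\nu)$ below the edge. Taking the Laplace transform,

$$G(0,\tau)=\sum_\nu Z_\nu e^{-E_\nu\tau}+\alpha Z\sqrt{\frac{m_*}{\pi\tau}}\;e^{-(E_0+1)\tau}\,\bigl[1+O(1/\tau)\bigr].\tag{5.1}$$

A square-root onset would give $\tau^{-3/2}$ in place of $\tau^{-1/2}$. The last term has no adjustable parameter, since diagrammatic Monte Carlo supplies $E_0$, $Z$ and $m_*$ through direct estimators [2]. It is smaller than the polaron term by a factor $e^{-\tau}$, which makes it hard to extract by numerical continuation. Our results do not conflict with the ground-state data of Ref. [2].

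The theorems are asymptotic, and we have not estimated how the width of the singular region depends on $\alpha$ beyond weak coupling. They do not address the broad maxima that Ref. [2] finds higher in the continuum. For excited levels, simplicity and regularity are hypotheses. We have not shown that exceptional couplings actually occur, although one expects them where an excited rotation-invariant bound state leaves the continuum.

## Appendix A: Operator identities

### 1. Pull-through formula

With an ultraviolet cutoff, (2.1) is the standard consequence of the commutation relations; see, e.g., Ref. [21]. Write it for $z=i$ in resolvent form and remove the cutoff. By fact 1 the resolvents converge as operators from $\mathcal F$ to $D(N^{1/2})$, uniformly in the total momentum. So both sides converge locally in $L^2(d^3q;\mathcal F)$. For other $z$, use $(H(p)-i)u=f+(z-i)u\in D(N^{1/2})$.

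### 2. Large momenta

For (2.2), diagonalize $P$. It suffices to bound

$$\int\frac{\min(L^{-2},|q|^{-2})}{1+|q-p|^2}\,d^3q$$

uniformly in $p$. By the rearrangement inequality the integral is largest at $p=0$. There it is at most $\min(2\pi^2,8\pi/L)$.

### 3. Smoothness of the projections

Near a crossing, the total projection $Q$ onto the eigenvalues close to $\varepsilon$ is analytic in $p=k-q$. If several distinct curves meet at $r_j$, then for $|p|\ne r_j$

$$\Pi_j=Q\prod_{l\ne j}\frac{H(p)-\varepsilon_l(|p|)}{\varepsilon_j(|p|)-\varepsilon_l(|p|)},$$

where the product runs over the other curves through that crossing. The numerator is analytic. The denominator is a power of $|p|-r_j$ times a nonvanishing analytic function. The quotient has norm one, so it extends analytically across $|p|=r_j$.

Next let $u=(H(p)-i)^{-1}f$ with $f\in D(N^{1/2})$. By (2.1), (2.2) and fact 1,

$$\langle u,N[(p-P)^2+N]u\rangle=\int\|T_{p-q}b_qu\|^2\,d^3q\le C\,\|(N+1)^{1/2}f\|^2 .$$

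So the resolvent maps $D(N^{1/2})$ boundedly into $\mathcal D$. Differences $H(p)-H(p')$ map $\mathcal D$ into $D(N^{1/2})$, and the Neumann series shows that the resolvent is analytic in $p$ between these spaces. It is also analytic from $\mathcal F$ to $D(N^{1/2})$. The identity $\Pi_j=(\varepsilon_j-i)^2(H(p)-i)^{-2}\Pi_j$ then gives smoothness from $\mathcal F$ to $\mathcal D$.

### 4. The map $J$

The bound $\|\int b_q^\dagger y(q)\,d^3q\|^2\le\int\|(N+1)^{1/2}y(q)\|^2d^3q$ and the local square integrability of $v$ show that $J$ is bounded from $L^2(B_j;\mathcal D)$ to $D(N^{1/2})$. The second identity in (3.2) is the canonical commutation relation.

For the first, take $\xi\in(H-i)^{-1}D(N^{1/2})$. By (2.1),

$$\langle y_j,A_qH\xi\rangle=e_j\,\langle y_j,A_q\xi\rangle+v\,\langle(H+1-e_j)y_j,\xi\rangle .$$

Moreover $(H+1-e_j)y_j=D_qy_j$. Integrate over $q$. Since these vectors $\xi$ form a core for $H$, we obtain $Jy\in D(H)$ together with the stated formula.

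## Appendix B: Cauchy integrals and compactness

We use the Plemelj–Privalov theorem. Away from the end points of an interval, the Cauchy integral of a Hölder function is bounded by its Hölder norm and is continuous up to the real axis, where the usual boundary formula holds.

### 1. Proof of Lemma 1 on a shell

Write $q=k-r\sigma$ with $\sigma\in S^2$. Then

$$I_j[K]=\int\frac{\bar K(r)\,dr}{\varepsilon_j(r)+1-z},\qquad\bar K(r)=r^2\int(v^2K)(k-r\sigma)\,d\sigma .$$

For $j\ne0$ the function $\bar K$ is $C^1$. For $j=0$, the condition $K(0)=0$ gives $\|\nabla(v^2K)\|\le C\alpha\|K\|_{C^1}|q|^{-2}$. We also have

$$\int\frac{d\sigma}{|k-r\sigma|^2}=\frac{2\pi}{|k|\,r}\ln\Bigl|\frac{r+|k|}{r-|k|}\Bigr|,$$

which incidentally proves the second formula in (3.3). Thus $\bar K'$ has at most a logarithmic singularity, and $\bar K$ is Hölder continuous. Taking $\varepsilon_j(r)$ as the integration variable proves (a)–(c).

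For $\Lambda$, Eq. (3.3) gives $\varrho(\omega_*+x)\le C(1+|\ln|x||)$ and $|\varrho'(\omega_*+x)|\le C/|x|$. Let $|\zeta|$ be small. If $|\operatorname{Re}\zeta|\ge|\zeta|/2$, the interval $|x-\operatorname{Re}\zeta|\le|\zeta|/4$ contributes $O(|\ln|\zeta||)$, as one sees by subtracting the value of $\varrho$ at its centre. In all remaining cases $|x-\zeta|\ge C^{-1}(|x|+|\zeta|)$. Hence $\Lambda=O(\ln^2|\zeta|)$, which is stronger than the stated bound.

### 2. Proof of Lemma 1 on the ball

Let $m>0$. The case $m<0$ follows by changing the overall sign and replacing $\zeta$ by $-\zeta$.

The spherical average of $K$ is an even $C^3$ function of $r=|q|$ that vanishes at $r=0$. It is therefore $r^2$ times a $C^1$ function. The variable $s=\sqrt{\varepsilon_0(r)-\varepsilon}$ is an odd analytic function of $r$. It ranges over $[0,s_1]$, with $s_1^2\ge\gamma'$. In this variable

$$I_0[K]=\int_0^{s_1}\frac{s^2\tilde K(s)}{s^2-\zeta}\,ds=\int_0^{s_1}\tilde K\,ds+\frac{\sqrt\zeta}{2}\int_{-s_1}^{s_1}\frac{\tilde K(|s|)}{s-\sqrt\zeta}\,ds,$$

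where $\|\tilde K\|_{C^1}\le C\alpha\|K\|_{C^3}$. The last integral is bounded, and (a)–(c) follow.

For $\Lambda$, use $dr/ds=\sqrt{2m}+O(s^2)$. The correction is an integral of the type just treated, so

$$\Lambda(z)=4\pi c^2\sqrt{2m}\int_0^\infty\frac{ds}{s^2-\zeta}+O(1)=\frac{\alpha\sqrt m}{\sqrt{-\zeta}}+O(1).$$

### 3. Proof of Lemma 2

Let $w_n$ be the $n$-phonon component of $w$. Then $\sqrt n\,w_n(q,\cdot)$ is a component of $b_qw$. So the functions $w_n$ satisfy the Kolmogorov–Riesz conditions in their first variable, and by symmetry in all variables. Each sector is therefore precompact. The sectors with $n>n_0$ have total squared norm at most $\|N^{1/2}w\|^2/n_0$, which is uniformly small for large $n_0$. This proves the criterion.

Family (a) is precompact in $L^2$, hence equicontinuous. For (b), boundedness and the tail estimate follow from (2.2) and (2.3). On bounded sets of $q$, the operator-valued function $vR^\perp(\cdot,z)$ is square integrable in operator norm and depends continuously on $z$. This gives uniform continuity under translations. For (c), use $v\,1_{B_j}\in L^2$ and the uniform Lipschitz bound on $m_j$. ∎
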